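\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Me}{\mathcal M_4^{even}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[A short proof of the classification of four end solutions]{A short proof of the classification of four end solutions to the Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kowalczyk, Liu and Pacard proved that a four end solution of the planar Allen-Cahn equation $\Delta u=F'(u)$ with almost parallel ends is determined, up to sign and rigid motions, by the angle between its ends. They deduced that the moduli space of four end solutions is connected. We give a short proof of their uniqueness theorem for the same class of potentials. It uses no Toda system, no Fermi coordinates and no Lyapunov-Schmidt reduction. Instead we compare the energies of two solutions on an axis of symmetry, and we control their difference by a compactness argument.
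\end{abstract}

\maketitle

\section{Introduction}

\subsection{Four end solutions in $\R^2$}

We study entire solutions of the Allen-Cahn equation
\begin{equation}\label{AC}
\Delta u=F'(u)\quad\text{in }\R^2 .
\end{equation}
Throughout, $F$ is smooth, even and nonnegative, vanishes exactly at $\pm1$, and satisfies $F''(1)>0$ and $F'<0$ on $(0,1)$. The further condition $F''(0)\neq0$ of \cite{KLP2} will not be needed.

Let $H$ be the heteroclinic solution, defined by
\[
H'=\sqrt{2F(H)},\qquad H(0)=0 .
\]
Composing $H$ with the signed distance to a line gives a solution of \eqref{AC} with two ends. By De Giorgi's conjecture, proved in the plane in \cite{GG}, bounded solutions which are strictly monotone in one direction are one dimensional. Solutions with four ends form the next class, and we recall their definition from \cite{dPKP,KLP2}.

Let $\lambda$ be a quadruple of oriented lines $\lambda_j=r_j{\tt e}_j^\perp+\R\,{\tt e}_j$, where the unit vectors ${\tt e}_1,\dots,{\tt e}_4$ are distinct and numbered counterclockwise. The exterior of a large disc splits into four regions, according to which of the four outgoing half lines is nearest. Take a smooth partition of unity $\mathbb I_0,\dots,\mathbb I_4$, bounded in $C^2$ and subordinate to neighborhoods of bounded width of the disc and of these regions. Put
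\[
u_\lambda({\tt x})=\sum_{j=1}^4(-1)^j\,\mathbb I_j({\tt x})\,H({\tt x}\cdot{\tt e}_j^\perp-r_j).
\]

\begin{definition}
A four end solution is a solution $u$ of \eqref{AC} such that $u-u_\lambda\in W^{2,2}(\R^2)$ for some $\lambda$. The set $\mathcal M_4$ of these solutions carries the topology induced by $u\mapsto(u-u_\lambda,\lambda)$.
\end{definition}

Examples are the saddle solution \cite{DFP,Gui1}, which vanishes exactly on $y=\pm x$, and the solutions with almost parallel ends of del Pino, Kowalczyk, Pacard and Wei \cite{dPKPW}. Gui \cite{Gui2} showed that, after a rigid motion and possibly a change of sign, every four end solution satisfies
\begin{equation}\label{even}
u(x,y)=u(-x,y)=u(x,-y),\qquad u_x>0\ \text{ for }x>0,\qquad u_y<0\ \text{ for }y>0 .
\end{equation}
Let $\Me$ be the set of $u\in\mathcal M_4$ satisfying \eqref{even}. Such a solution has one end in the quadrant $Q=[0,\infty)^2$, making an angle $\theta=\theta(u)\in(0,\frac\pi2)$ with the $x$-axis. Functions in $W^{2,2}(\R^2)$ tend to zero at infinity. Hence $u$ is bounded and, for some $r\in\R$,
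\begin{equation}\label{end}
u(x,y)-H(x\sin\theta-y\cos\theta+r)\to0\qquad\text{as }(x,y)\to\infty\text{ in }Q .
\end{equation}

Our purpose is to give a new proof of the main result of Kowalczyk, Liu and Pacard \cite{KLP2}.

\begin{theorem}\label{uniq}
There is $\varepsilon_0>0$, depending only on $F$, with the following property. If $u,v\in\Me$ and $\tan\theta(u)=\tan\theta(v)=m$, where $m<\varepsilon_0$ or $m>1/\varepsilon_0$, then $u\equiv v$.
\end{theorem}

The same authors had described the individual components of $\Me$ in an earlier paper, which left their number open.

\begin{theorem}[{\cite[Theorems 2.5 and 2.6]{KLP1}}]\label{components}
The angle map $\theta\colon\Me\to(0,\frac\pi2)$ is proper, and each connected component of $\Me$ is diffeomorphic to $\R$.
\end{theorem}

Theorem \ref{components} plays no part in our proof of Theorem \ref{uniq}. As in \cite{KLP2}, the results of \cite{KLP1} serve only to pass from uniqueness to the classification.

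\begin{theorem}\label{class}
The space $\Me$ is connected. Thus each of its elements can be joined to the saddle solution by a continuous path of four end solutions.
\end{theorem}

This is the counterpart for \eqref{AC} of the classification of singly periodic minimal surfaces with four Scherk ends \cite{MW,PT}. Among later results, Wang and Wei \cite{WW} proved that solutions of Morse index one have four ends, and Liu and Wei \cite{LW} classified the solutions of finite Morse index in the integrable case of the sine-Gordon equation. For a general potential, the only proof of Theorem \ref{uniq} known to us is the original one. It approximates a solution in Fermi coordinates around its nodal lines, and shows in weighted H\"older norms that these lines follow a trajectory of the Toda system. It then compares two solutions by a Lyapunov-Schmidt argument around that trajectory.

\subsection{Outline of the proof}

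We never determine the shape of the nodal lines. Let $u\not\equiv v$ have the same small angle, and let their zeros on the positive $y$-axis lie at heights $\ell$ and $\ell+d$, with $d\ge0$. We align these zeros and consider
\[
\psi(y)=v(0,y+d)-u(0,y),\qquad y\ge0 .
\]
By the balancing formulas of Section \ref{prelim}, $u(0,\cdot)$ and $v(0,\cdot)$ have the same energy on $(0,\infty)$. In the expansion of the difference of these energies, the positive terms are at least of order $(1-u(0,0))^2\tanh d$. They can be compensated only by the linear term $\int u_{xx}\psi\,dy$. In Section \ref{nodal} we bound $\int|u_{xx}(0,y)|\,dy$ by a multiple of the same factor $(1-u(0,0))^2$. This small factor therefore cancels and never has to be computed, and we are left with
\[
\tanh d\le C\|\psi\|_\infty .
\]
On the other hand, after normalization $v-u$ converges to an infinitesimal translation of $H$. This gives $d>0$ and $\|\psi\|_\infty=o(d)$ as the angle tends to zero. These two incompatible estimates are stated in Section \ref{two} and proved in Section \ref{proofs}, and the theorems follow in Section \ref{last}.

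Several ingredients are borrowed. The balancing formulas are Gui's Hamiltonian identities \cite{Gui1}, which he combined with Modica's inequality in \cite{Gui2}. The idea of relating the angle to the energy on the $y$-axis, in order to locate the nodal set there, comes from \cite{KLP2}, where it is carried out by an asymptotic expansion. Comparing the energies of profiles with the same zeros is familiar from the theory of slow motion of layers \cite{OR}. Playing a normalized difference against a conservation law is a standard approach to the uniqueness of concentrating solutions, see for instance \cite{DLY}. The two linear lemmas of Section \ref{linear} are variants of well known facts, compare \cite{dPKW,OR}. What is new, as far as we know, is Lemma \ref{mass}, Proposition \ref{energy}, and the observation that they reduce uniqueness to a compactness statement.

\section{Preliminaries}\label{prelim}

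We write
\[
\alpha^2=F''(1),\qquad \sigma=\int_\R (H')^2 .
\]
The letters $c,C$ denote positive constants depending only on $F$. Note that $\sqrt{2F}$ is Lipschitz on $[-1,1]$ and that
\begin{equation}\label{quad}
c(1-t)^2\le F(t)\le C(1-t)^2\qquad\text{for }0\le t\le1 .
\end{equation}

\subsection{A priori estimates}

Modica's theorem \cite{Mod} states that, for $F\ge0$, every bounded solution of \eqref{AC} satisfies
\begin{equation}\label{modica}
P:=F(u)-\tfrac12|\nabla u|^2\ge0 ,
\end{equation}
and is constant if $F(u)$ vanishes somewhere. So every $u\in\Me$ has $|u|<1$. By elliptic estimates, its derivatives of each order are bounded in terms of $F$ alone. By interpolation, \eqref{end} also holds for the gradients.

We also need the usual exponential decay away from the ends:
\begin{equation}\label{decay}
1-u^2+|\nabla u|+|D^2u|+|D^3u|\le C_u\,e^{-c|x\sin\theta-y\cos\theta|}\qquad\text{in }Q .
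\end{equation}
Indeed, on a disc where $|u|\ge\frac12$ the function $w=1-|u|$ satisfies $\Delta w\ge cw$, so near the center it is exponentially small in the radius. By \eqref{end}, the set $\{|u|<\frac12\}$ lies within bounded distance of the ends, and \eqref{decay} follows from interior estimates. The constant $C_u$ depends on $u$. We use \eqref{decay} only for a fixed solution, chiefly to justify limits, differentiations and integrations by parts.

\subsection{Three balancing formulas}

\begin{lemma}[cf. \cite{Gui1,Gui2}]
Let $u\in\Me$ and $\theta=\theta(u)$. For every $s\ge0$,
\begin{align}
\int_0^\infty(u_y^2+P)(s,y)\,dy&=\sigma\cos\theta,\label{vert}\\
\int_0^\infty(u_x^2+P)(x,s)\,dx&=\sigma\sin\theta,\label{hor}\\
\int_0^\infty (u_x|u_y|)(s,y)\,dy&=\int_0^s(u_x^2+P)(x,0)\,dx.\label{mixed}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{AC} gives
\[
\partial_x(u_y^2+P)=\partial_y(u_xu_y),\qquad \partial_y(u_x^2+P)=\partial_x(u_xu_y),
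\]
and $u_xu_y$ vanishes on both axes. Hence the integrals in \eqref{vert} and \eqref{hor} do not depend on $s$. Their values follow on letting $s\to\infty$ and using \eqref{end} and \eqref{decay}, since $P=0$ for a planar solution. Integrating the second identity over $(0,s)\times(0,\infty)$ gives \eqref{mixed}.
\end{proof}

\subsection{The linearization at the heteroclinic solution}\label{linear}

The operator $-\frac{d^2}{dy^2}+F''(H)$ on $L^2(\R)$ has essential spectrum $[\alpha^2,\infty)$, and its kernel contains the positive function $H'$. So $0$ is its lowest eigenvalue and is simple, and there is $\mu\in(0,\alpha^2)$ such that
\begin{equation}\label{gap}
\int_\R\big((\zeta')^2+F''(H)\zeta^2\big)\ge\mu\int_\R\zeta^2\qquad\text{if }\zeta\in W^{1,2}(\R),\ \int_\R\zeta H'=0 .
\end{equation}
We fix $\delta>0$ by $5\delta^2=\mu$.

\begin{lemma}\label{coercive}
If $\ell$ is large, $\zeta\in W^{1,2}(-\infty,\ell)$ and $\zeta(0)=0$, then
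\[
\int_{-\infty}^\ell\big((\zeta')^2+F''(H)\zeta^2\big)\ge c\,\|\zeta\|^2_{W^{1,2}(-\infty,\ell)} .
\]
\end{lemma}

\begin{proof}
Put $k=\alpha^2-F''(H)\in L^1(\R)$. If the lemma fails, there are $\ell_n\to\infty$ and $\zeta_n$ of norm one such that $\zeta_n(0)=0$ and
\[
\min\{1,\alpha^2\}\le\int_{-\infty}^{\ell_n}\big((\zeta_n')^2+\alpha^2\zeta_n^2\big)\le\int_{-\infty}^{\ell_n}k\zeta_n^2+o(1).
\]
The $\zeta_n$ are uniformly bounded, and a subsequence converges locally uniformly to some $\zeta\in W^{1,2}(\R)$. The right side tends to $\int k\zeta^2$. Thus $\zeta\not\equiv0$, and $\int((\zeta')^2+F''(H)\zeta^2)\le0$ by lower semicontinuity. By \eqref{gap}, $\zeta$ is a nonzero multiple of $H'$, which contradicts $\zeta(0)=0$.
\end{proof}

\begin{lemma}\label{liouville}
Suppose that $|\Phi(x,y)|\le e^{\delta|x|}$ in $\R^2$.
\begin{itemize}
\item[(i)] If $\Delta\Phi=\alpha^2\Phi$, then $\Phi\equiv0$.
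\item[(ii)] If $\Delta\Phi=F''(H(y))\Phi$, then $\Phi=(a+a'x)H'(y)$ for some $a,a'\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $B=\cosh(2\delta x)\cosh(\delta y)$ satisfies $\Delta B=\mu B$, and $\Phi/B\to0$ at infinity. In case (i) the maximum principle gives $|\Phi|\le tB$ for all $t>0$.

In case (ii), choose $R$ with $F''(H(y))\ge\mu$ for $|y|\ge R$. On these two half planes the maximum principle gives
\[
|\Phi|\le2\cosh(\delta x)\,e^{-\delta(|y|-R)}+tB\qquad\text{for all }t>0 .
\]
So $\Phi$, and by interior estimates its first two derivatives, are $O(e^{\delta|x|-\delta|y|})$. Integration by parts now shows that $x\mapsto\int_\R\Phi H'\,dy$ has zero second derivative. After subtracting a suitable $(a+a'x)H'(y)$ from $\Phi$, we may assume that this integral vanishes for all $x$. By \eqref{gap}, $N(x)=\int_\R\Phi^2\,dy$ then satisfies
\[
N''\ge2\int_\R\big(\Phi_y^2+F''(H)\Phi^2\big)\,dy\ge10\delta^2N,\qquad N=O(e^{2\delta|x|}).
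\]
The maximum principle gives $N\le t\cosh(3\delta x)$ for all $t>0$, so $N\equiv0$.
\end{proof}

\section{Solutions with almost parallel ends}\label{nodal}

\subsection{The nodal set and the profile}

Here $o(1)$ denotes a quantity which tends to zero with $\theta(u)$, uniformly in $u$ and in $(x,y)\in\R^2$.

\begin{lemma}\label{profile}
If $u\in\Me$ and $\theta(u)$ is small, then $u(0,0)>0$, and the nodal set of $u$ consists of two graphs $y=\pm f(x)$ with
\[
f(x)\ge\ell(u):=f(0)>0 .
\]
As $\theta(u)\to0$ we have $\ell(u)\to\infty$ and
\begin{equation}\label{flat}
u_x=o(1),\qquad |u_y|=\sqrt{2F(u)}+o(1),\qquad u=H(f(x)-|y|)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
A nonnegative $K$-Lipschitz function $g$ on $[0,\infty)$ satisfies $\sup g^2\le2K\int_0^\infty g$. So \eqref{modica} and \eqref{hor} give $u_x=o(1)$ and $P=o(1)$. Since $2F(u)-u_y^2=u_x^2+2P$, the first two assertions in \eqref{flat} follow.

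On the $x$-axis $u_y=0$, hence $F(u(x,0))=o(1)$. As $u(x,0)$ is continuous and tends to $1$ at infinity, $u(x,0)=1+o(1)$. For fixed $x$, the function $u(x,\cdot)$ decreases to $-1$ on $[0,\infty)$, so it has exactly one zero $f(x)>0$ there. By \eqref{even}, $f(x)\ge f(0)$.

On $y\ge0$, both $u(x,y)$ and $H(f(x)-y)$ solve $z'=-\sqrt{2F(z)}+o(1)$, and both vanish at $y=f(x)$. Gronwall's inequality gives
\[
|u(x,y)-H(f(x)-y)|\le o(1)\,e^{C|y-f(x)|}\qquad\text{for }y\ge0 .
\]
At the origin this forces $\ell(u)\to\infty$, because $u(0,0)\to1$. It also proves the last assertion in \eqref{flat} where $|y-f(x)|\le R$, for each fixed $R$. For the other $y\ge0$, monotonicity shows that the two functions differ by at most $1-H(R)+o(1)$, and $R$ is arbitrary.
\end{proof}

\subsection{An estimate on the axis of symmetry}

The restriction of $u$ to the $y$-axis solves the one dimensional equation up to the error $u_{xx}(0,y)$. The next lemma controls this error.

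\begin{lemma}\label{mass}
If $u\in\Me$ and $\theta(u)$ is small, then
\[
\int_0^\infty|u_{xx}(0,y)|\,dy\le C\,(1-u(0,0))^2 .
\]
\end{lemma}

\begin{proof}
Choose $K>0$ such that $F''+K\sqrt{2F}\ge\frac34\alpha^2$ on $[-1,1]$. By \eqref{flat}, for small angles,
\[
F''(u)\ge\tfrac12\alpha^2-K|u_y| .
\]
On the $x$-axis $u\ge u(0,0)>0$, so that $u_x^2+P\le2F(u)\le2F(u(0,0))$ there, by \eqref{modica}. Thus \eqref{mixed} gives
\[
\int_0^\infty u_x|u_y|\,dy\le2xF(u(0,0))\qquad\text{for }x\ge0 .
\]
Let $G(x)=\int_0^\infty u_x\,dy$. Since $\Delta u_x=F''(u)u_x$, $u_{xy}(x,0)=0$ and $u_x\ge0$ in $Q$, we obtain
\[
G''(x)=\int_0^\infty F''(u)u_x\,dy\ge\tfrac12\alpha^2\big(G(x)-Ax\big),\qquad A:=\frac{4K}{\alpha^2}F(u(0,0)).
\]
So $G(x)-Ax$ has no positive maximum in $(0,\infty)$. It vanishes at $0$, and it tends to $-\infty$ because $G$ is bounded by \eqref{decay}. Therefore $G(x)\le Ax$, and
\[
\int_0^\infty u_{xx}(0,y)\,dy=G'(0)\le A .
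\]
Finally, $u_{xx}(0,y)\ge0$ by \eqref{even}, and $A\le C(1-u(0,0))^2$ by \eqref{quad}.
\end{proof}

\section{Comparison of two solutions on the axis}\label{two}

Let $u,v\in\Me$ have small angles, and suppose that $\ell(u)\le\ell(v)$. We set
\[
\ell=\ell(u),\qquad d=\ell(v)-\ell(u)\ge0 ,
\]
and, for $y\ge0$,
\[
U(y)=u(0,y),\qquad V(y)=v(0,y),\qquad\psi(y)=V(y+d)-U(y).
\]
By Lemma \ref{profile}, both $U(y)$ and $V(y+d)$ equal $H(\ell-y)+o(1)$, whatever the size of $d$. Hence
\begin{equation}\label{psi}
\psi(\ell)=0,\qquad\|\psi\|_\infty\to0\quad\text{as }\theta(u),\theta(v)\to0 .
\end{equation}
For a sequence of pairs $(u_n,v_n)$ we add the index $n$ to this notation. Theorem \ref{uniq} rests on two opposite estimates between $d$ and $\psi$.

\begin{proposition}\label{energy}
If $\theta(u)\le\theta(v)$ and $\theta(v)$ is small, then $\tanh d\le C\|\psi\|_\infty$.
\end{proposition}

\begin{proposition}\label{blowup}
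Suppose that $u_n\not\equiv v_n$ and that $\theta(u_n)$, $\theta(v_n)$ and $d_n$ tend to zero. Then, along a subsequence, $d_n>0$ and $\|\psi_n\|_\infty/d_n\to0$.
\end{proposition}

\section{Proofs of Propositions \ref{energy} and \ref{blowup}}\label{proofs}

\begin{proof}[Proof of Proposition \ref{energy}]
Let $E(Z)=\int_0^\infty\big(\frac12(Z')^2+F(Z)\big)\,dy$. Formula \eqref{vert} with $s=0$ gives
\[
E(V)=\sigma\cos\theta(v)\le\sigma\cos\theta(u)=E(U).
\]
Since $V(\cdot+d)=U+\psi$, this says that
\begin{equation}\label{split}
\int_0^d\big(\tfrac12(V')^2+F(V)\big)\,dy+\big[E(U+\psi)-E(U)\big]\le0 .
\end{equation}

Consider the first term. On $[0,d]$ we have $V>0$. The function $z=1-V$, like any function, satisfies $(z^2\tanh y)'\le(z')^2+z^2$. So by \eqref{quad},
\begin{equation}\label{first}
\int_0^d\big(\tfrac12(V')^2+F(V)\big)\,dy\ge c\,(1-V(d))^2\tanh d .
\end{equation}

For the second term, recall that $U'(0)=0$ and $-U''+F'(U)=u_{xx}(0,\cdot)$, and that both $U$ and $U+\psi$ are uniformly close to $H(\ell-y)$. Taylor's formula gives
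\[
E(U+\psi)-E(U)=\int_0^\infty u_{xx}(0,y)\psi\,dy+\frac12\int_0^\infty\Big((\psi')^2+\big(F''(H(\ell-y))+o(1)\big)\psi^2\Big)dy .
\]
As $\psi(\ell)=0$ and $\ell$ is large, Lemma \ref{coercive} applies to $\zeta(t)=\psi(\ell-t)$. It bounds the last integral from below by $c\|\psi\|^2_{W^{1,2}(0,\infty)}\ge c\,\psi(0)^2$. With Lemma \ref{mass} we get
\begin{equation}\label{second}
E(U+\psi)-E(U)\ge c\,\psi(0)^2-C(1-U(0))^2\|\psi\|_\infty .
\end{equation}

Now $1-U(0)=(1-V(d))+\psi(0)$. Hence \eqref{split}, \eqref{first} and \eqref{second} yield
\[
(1-U(0))^2\tanh d\le2(1-V(d))^2\tanh d+2\psi(0)^2\le C(1-U(0))^2\|\psi\|_\infty .
\]
It remains to divide by $(1-U(0))^2>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blowup}]
We pass to subsequences freely. The difference $\phi_n=v_n-u_n$ is even in both variables and solves
\[
\Delta\phi_n=q_n\phi_n,\qquad q_n=\int_0^1F''(u_n+t\phi_n)\,dt .
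\]
The function $e^{-\delta|x|}|\phi_n|$ tends to zero at infinity. So it attains its maximum $M_n>0$ at a point $(x_n,y_n)\in Q$.

\medskip
\noindent{\bf Step 1.} We claim that
\begin{equation}\label{small}
M_n\le M_ne^{\delta x_n}=|\phi_n(x_n,y_n)|\to0 .
\end{equation}
If $x_n>0$, then $\delta\phi_n=\partial_x\phi_n$ at the maximum point, and $\partial_x\phi_n=o(1)$ by \eqref{flat}. If $x_n=0$, then \eqref{flat} and $d_n\to0$ give
\[
\phi_n(0,y_n)=H(\ell_n+d_n-y_n)-H(\ell_n-y_n)+o(1)=o(1).
\]

\medskip
\noindent{\bf Step 2.} Let $(s_n,t_n)\in Q$ be any points such that $M_ne^{\delta s_n}\to0$. The functions
\[
\Phi_n(x,y)=\frac{\phi_n(s_n+x,t_n+y)}{M_ne^{\delta s_n}}
\]
satisfy
\begin{equation}\label{bound}
|\Phi_n(x,y)|\le e^{\delta(|s_n+x|-s_n)}\le e^{\delta|x|} .
\end{equation}
Let $y=f_n(x)$ be the upper nodal line of $u_n$. We may assume that $f_n(s_n)-t_n\to b\in[-\infty,\infty]$. By \eqref{flat}, and since $f_n\ge\ell_n\to\infty$,
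\[
u_n(s_n+x,t_n+y)=H\big(f_n(s_n)-|t_n+y|\big)+o(1)\to H(b-y)
\]
locally uniformly, where $H(\pm\infty)=\pm1$. Also $\phi_n(s_n+x,t_n+y)\to0$ locally uniformly, by \eqref{bound}. So the translates of $q_n$ converge to $F''(H(b-y))$. By elliptic estimates and Lemma \ref{liouville}, a subsequence of $\Phi_n$ converges locally uniformly to
\begin{equation}\label{limit}
\Phi=(a+a'x)H'(b-y)\quad\text{if }b\in\R,\qquad\Phi=0\quad\text{if }b=\pm\infty .
\end{equation}

\medskip
\noindent{\bf Step 3.} We show that, for some $a\ne0$,
\begin{equation}\label{translation}
\phi_n(x,y)=M_n\big(aH'(\ell_n-y)+o(1)\big)
\end{equation}
uniformly for $y\ge0$ and $x$ in bounded sets. By \eqref{small}, Step 2 applies at any points of the positive $y$-axis, and also at $(x_n,y_n)$.

At the points $(0,\ell_n)$ we have $b=0$, and $a'=0$ by evenness. This gives \eqref{translation}, with some $a\in\R$, as long as $y-\ell_n$ stays bounded. At points $(0,t_n)$ with $|t_n-\ell_n|\to\infty$ the limit \eqref{limit} is zero, and $H'(\ell_n-t_n)\to0$ as well. So \eqref{translation} is uniform in $y\ge0$.

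At the points $(x_n,y_n)$ the limit satisfies $|\Phi(0,0)|=1$. If $x_n\to\infty$, then \eqref{bound} gives $|\Phi(x,0)|\le e^{\delta x}$ for all $x\in\R$, which is impossible for a nonzero affine function. So $x_n$ is bounded. Then \eqref{translation} and $|\phi_n(x_n,y_n)|\ge M_n$ show that $a\ne0$.

\medskip
\noindent{\bf Step 4.} By \eqref{flat} and $d_n\to0$, we have $V_n'(y)=-H'(\ell_n-y)+o(1)$ uniformly for $y\ge0$. Together with \eqref{translation}, this gives
\begin{align*}
\psi_n(y)&=\phi_n(0,y)+V_n(y+d_n)-V_n(y)\\
&=(aM_n-d_n)H'(\ell_n-y)+o(M_n+d_n)
\end{align*}
uniformly for $y\ge0$. Since $\psi_n(\ell_n)=0$, it follows that $aM_n-d_n=o(M_n+d_n)$, and hence that $\|\psi_n\|_\infty=o(M_n+d_n)$. As $a\ne0$, the first of these relations implies $0<M_n\le2d_n/|a|$ for large $n$. Thus $d_n>0$ and $\|\psi_n\|_\infty=o(d_n)$.
\end{proof}

\section{Uniqueness and classification}\label{last}

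\begin{proof}[Proof of Theorem \ref{uniq}]
The map $u(x,y)\mapsto-u(y,x)$ preserves $\Me$ and changes $\theta$ into $\frac\pi2-\theta$, so it suffices to treat small angles. If the theorem fails, there are $u_n\not\equiv v_n$ with $\theta(u_n)=\theta(v_n)\to0$. We label them so that $d_n\ge0$. Proposition \ref{energy} and \eqref{psi} give
\[
\tanh d_n\le C\|\psi_n\|_\infty\to0 .
\]
Hence $d_n\to0$, and $d_n\le2C\|\psi_n\|_\infty$ for large $n$. This contradicts Proposition \ref{blowup}.
\end{proof}

\begin{remark}
The argument needs only $\theta(u_n)\le\theta(v_n)\to0$ and $\ell(u_n)\le\ell(v_n)$. So it also shows that, for small angles, the distance $2\ell(u)$ between the nodal lines is a strictly decreasing function of $\theta(u)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{class}]
By Theorem \ref{components}, removing one point from a component of $\Me$ leaves two disjoint arcs going to infinity. The angle map is continuous and proper, so along each arc it tends either to $0$ or to $\frac\pi2$, and it takes every value in $(0,\frac\pi2)$ close enough to its limit. By Theorem \ref{uniq}, two disjoint arcs cannot have the same limit. Hence there are at most two such arcs altogether, and $\Me$ has a single component.
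\end{proof}

\end{document}
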